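\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Growth laws and instability of static solutions in spherically
symmetric ADM gravity with variable $G$ and $\Lambda_{c}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper studies the static, spherically symmetric solutions of
Arnowitt--Deser--Misner (ADM) gravity with a dynamical Newton parameter $G$
and a cosmological term $\Lambda_{c}(G)$, with no ansatz on the metric
functions. Under the fixed-point relation $G\Lambda_{c}=k$, no solution
reaches infinite radius if $k>0$. If $k<0$, $G$ always grows with exponent
${\rm min}(2,1/\mu)$, $\mu$ being the coefficient of its kinetic term, and
for $\mu=1$ there is a regular, radially stable solution with linear growth.
For arbitrary $\Lambda_{c}(G)$, a growing $G$ can yield an asymptotically flat
rotation curve only at a velocity independent of the source. An exact identity
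is then found which removes $\Lambda_{c}(G)$ from the stability problem. It
shows that every such solution with $v^{2}\leq 7/9$ is unstable, this bound
being sharp, and that in weak fields a plateau spanning a factor $11$ in radius
is already unstable. It also shows that every asymptotically flat black hole
or soliton with nonconstant $G$ is unstable. The last two results hold as well
in general relativity coupled to a real scalar field with any potential.
\end{abstract}

\maketitle

\section{Introduction}

Renormalization-group studies of quantum gravity \cite{Reut98} suggest that
the Newton parameter and the cosmological term depend on the scale at which
they are probed, and it has often been proposed that this dependence can
replace galactic dark matter. Reuter and Weyer \cite{Weye04} obtained flat
rotation curves from a prescribed power-law running of $G$, with exponent of
order $10^{-6}$. Later work has fitted individual galaxies \cite{Rodr10},
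recast the running as a scalar-tensor theory whose potential changes from one
system to another \cite{Rodr15}, and sought its origin in an infrared fixed
point \cite{Mand26}.

An action in which $G$ obeys its own field equation was built in
Ref.~\cite{Bona04}, and its spherically symmetric sector was studied by
Esposito, Rubano and Scudellaro \cite{Espo07}. They assumed that
$G\Lambda_{c}=k>0$ and that the radial metric function keeps its Schwarzschild
form, and found an approximate solution with $G\propto r$ at large $r$, from
which they inferred flat rotation curves and a Tully--Fisher law. They left
open the validity of both assumptions, the rotation curves for
$\Lambda_{c}=0$, lensing, and the black-hole region. Stability was not
considered.

We shall see that these questions are tied to the theory of a self-gravitating
scalar field, for which the following is known. With an exponential potential,
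the critical points of the static equations were classified in
Ref.~\cite{Pole94} and the papers cited there, and such potentials are singled
out by flat rotation curves \cite{Mato00,Fay04}. Asymptotically flat black
holes have no scalar hair if the potential is nonnegative \cite{Beke95}. With
other potentials, or with a cosmological horizon, hairy solutions exist, and
they have been found unstable one model at a time \cite{Tori99,Nuca03,Anab13}.
Of the extensions of Derrick's theorem to gravity, that of Ref.~\cite{Diez13}
relies on nonnegative energy density or on a local criterion without
backreaction. That of Ref.~\cite{Carl19} excludes horizons, and its second
variation vanishes once backreaction is included. We know of no proof of
instability valid for all potentials. In flat space, however, Cabr\'e and
Capella \cite{Cabr04} eliminate the potential by using multiples of the radial
derivative of the solution as trial functions. Our main tool, Eq.~(4.6), is an
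exact counterpart of their device in the presence of gravity.

Section 2 obtains the constraint algebra and the field equations. Section 3
derives the growth law for $G$ and the rotation curves (statements A and B).
Section 4 is devoted to stability (statements C--F), and concluding remarks
are given in section 5.

\section{ADM action, constraint algebra and field equations with spherical
symmetry}

We set to $1$ the speed of light and a reference value of $G$. The action of
Refs.~\cite{Bona04,Espo07} is
\begin{equation}
S=\frac{1}{16\pi}\int\left[\frac{K_{ij}K^{ij}-K^{2}+{}^{(3)}R-2\Lambda_{c}}{G}
-\mu g^{\alpha\beta}\frac{G_{;\alpha}G_{;\beta}}{G^{3}}\right]
N\sqrt{h}\,d^{3}x\,dt, \tag{2.1}
\end{equation}
where $N$ is the lapse, and $h_{ij}$, $K_{ij}$, ${}^{(3)}R$ are the metric,
extrinsic curvature and scalar curvature of the leaves. Throughout, $\mu>0$,
$\Lambda_{c}$ is a smooth function of $G>0$, and we work in regions free of
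matter. It is convenient to define
\begin{equation}
u\equiv\log G,\qquad U(u)\equiv\Lambda_{c},\qquad W\equiv N/G,\qquad
a\equiv N/W=e^{u}. \tag{2.2}
\end{equation}

With spherical symmetry the three-metric is $\Lambda^{2}dr^{2}+R^{2}d\Omega^{2}$,
and the shift has only the component $N^{r}$. This form may be inserted
in the action. Indeed, the Euler--Lagrange expressions of a symmetric field are
symmetric, so that any variation can be replaced by its average over the compact
rotation group \cite{Pala79}. With dots and primes denoting $\partial_{t}$ and
$\partial_{r}$, the reduction formulae of Ref.~\cite{Kuch94} give the Lagrangian
\begin{align}
\int dr\Big\{-\frac{1}{a^{2}W}\Big[&R\big(\dot\Lambda-(\Lambda N^{r})'\big)
(\dot R-N^{r}R')+\frac{\Lambda}{2}(\dot R-N^{r}R')^{2}\notag\\
&-\frac{\mu}{4}\Lambda R^{2}(\dot u-N^{r}u')^{2}\Big]-WV\Big\}, \tag{2.3}
\end{align}
where
\begin{equation}
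V\equiv\left(\frac{RR'}{\Lambda}\right)'-\frac{R'^{2}}{2\Lambda}
-\frac{\Lambda}{2}+\frac{\mu R^{2}u'^{2}}{4\Lambda}
+\frac{\Lambda R^{2}U}{2}. \tag{2.4}
\end{equation}

We let $a(u)>0$ be arbitrary in this section, with $N=aW$. The choice $a=1$
gives general relativity with a minimally coupled real scalar field, and hence
also ghost-free scalar-tensor theories in the Einstein frame. The reduced
Lagrangian printed in Ref.~\cite{Espo07}, where the purely geometric terms lack
the factor $1/G$ of (2.1), is also of this type, with $u=2G^{-1/2}$ and
$U=\Lambda_{c}/G$.

The Legendre transform of (2.3) yields the Hamiltonian
$\int(WH+N^{r}H_{r})dr$, with constraints
\begin{equation}
H=a^{2}T+V,\qquad H_{r}=R'p_{R}-\Lambda p_{\Lambda}'+u'p_{u},\qquad
T\equiv-\frac{p_{R}p_{\Lambda}}{R}+\frac{\Lambda p_{\Lambda}^{2}}{2R^{2}}
+\frac{p_{u}^{2}}{\mu\Lambda R^{2}}. \tag{2.5}
\end{equation}
Since (2.1) is tied to a foliation, we must check that $H$ is preserved in time
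(cf.\ Refs.~\cite{Gion18,Kana26} for a prescribed $G$). Write
$V[g]=\int gV\,dr$, and similarly for $T$ and $H$. Up to terms proportional to
$g$ itself, the functional derivatives of $V[g]$ with respect to
$\Lambda,R,u$ are
$$
\frac{g'RR'}{\Lambda^{2}},\qquad\left(\frac{g'R}{\Lambda}\right)',\qquad
-\frac{\mu g'R^{2}u'}{2\Lambda}.
$$
One integration by parts then gives
$\{T[f],V[g]\}=\int g'(fH_{r}/\Lambda^{2}-f'p_{\Lambda}/\Lambda)dr$, up to
terms proportional to $fg$. On replacing $f$ by $a^{2}f$ and antisymmetrizing,
we find
\begin{equation}
\{H[f],H[g]\}=\int(fg'-gf')\left[\frac{a^{2}H_{r}}{\Lambda^{2}}
-\frac{(a^{2})'p_{\Lambda}}{\Lambda}\right]dr. \tag{2.6}
\end{equation}
Thus $H\approx0$ is preserved if and only if
\begin{equation}
\left(\frac{W^{2}(a^{2})'p_{\Lambda}}{\Lambda}\right)'=0. \tag{2.7}
\end{equation}
A condition of the same kind occurs in Ho\v{r}ava gravity \cite{Henn10}. The
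quantity in brackets vanishes at a regular centre, and in that case
$p_{\Lambda}=0$ wherever $a'\neq0$. For $a=1$, $p_{\Lambda}=0$ is just the
polar gauge. We work from now on in the sector $p_{\Lambda}=0$. It contains all
static solutions, and a growing perturbation within it suffices to prove
instability.

Where $R'>0$ we can take $R=r$. The equation for $\dot R$ then gives $N^{r}=0$,
while
$$
p_{R}=-u'p_{u},\qquad p_{u}=\frac{\mu\Lambda r^{2}\dot u}{2a^{2}W}.
$$
Let $x\equiv\log r$, let subscripts $x$ and $u$ on other quantities denote
derivatives, and set
\begin{equation}
B\equiv\frac{1}{A}\equiv\Lambda^{2},\quad w\equiv\frac{W_{x}}{W},\quad
s\equiv u_{x},\quad\sigma\equiv\frac{\mu s^{2}}{2},\quad
E\equiv\frac{W}{\sqrt{A}},\quad P\equiv rW\sqrt{A}. \tag{2.8}
\end{equation}
With $\tau\equiv\mu r^{2}\dot u^{2}/(2N^{2})$, the constraint $H=0$ and the
Hamilton equations for $p_{\Lambda}$ and $\Lambda$ become
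\begin{align}
A_{x}+A&=1-r^{2}U-A\sigma-\tau, \tag{2.9}\\
A(1+2w)&=1-r^{2}U+A\sigma+\tau, \tag{2.10}\\
\dot A&=-\mu As\dot u. \tag{2.11}
\end{align}
The first two imply $AP_{x}=(1-r^{2}U)P$, so that the equation for $p_{u}$ reads
\begin{equation}
\frac{r^{2}}{E}\,\partial_{t}\!\left(\frac{E\dot u}{N^{2}}\right)
+\frac{a_{u}}{a}\frac{r^{2}\dot u^{2}}{N^{2}}
=Au_{xx}+(1-r^{2}U)u_{x}-\frac{r^{2}U_{u}}{\mu}. \tag{2.12}
\end{equation}
The equation for $p_{R}$ follows from the others by invariance under radial
reparametrizations, because $R'\neq0$.

\section{Growth law for the Newton parameter and rotation curves}

In the static case $a$ drops out of Eqs.~(2.9)--(2.12). The static solutions
of (2.1) are therefore those of the Einstein--scalar system with potential $U$,
with the lapse multiplied by $G$. On defining $Y\equiv-Br^{2}U$ and
$D\equiv B+Y$, we have
\begin{gather}
D=1+2w-\sigma, \tag{3.1}\\
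B_{x}=2B(\sigma-w),\qquad E_{x}=\sigma E,\qquad P_{x}=DP,\qquad PB=rE,
\tag{3.2}\\
As_{x}+(1-r^{2}U)s=\frac{r^{2}U_{u}}{\mu},\quad\text{i.e.}\quad
\mu(Ps)_{x}=PBr^{2}U_{u}. \tag{3.3}
\end{gather}
Differentiation of (2.10), with the help of (3.2) and (3.3), gives
\begin{equation}
w_{x}=(1-w)D-B,\qquad(Pw)_{x}=PY,\qquad\big(P(1-w)\big)_{x}=rE, \tag{3.4}
\end{equation}
the three forms being equivalent. Note that $E$ is nondecreasing. Hence, going
inwards, $A$ cannot vanish unless $W$ does, so that no throat is missed by the
choice $R=r$. Hence also $P(1-w)\geq cr$ at large $r$, for some $c>0$. The
velocity on a circular geodesic, as measured by static observers, is given by
\begin{equation}
v^{2}=N_{x}/N=w+s. \tag{3.5}
\end{equation}

We first consider the power laws
\begin{equation}
\Lambda_{c}=kG^{-\gamma},\qquad\gamma>0,\qquad q\equiv\frac{2}{\gamma},\qquad
p\equiv\frac{\mu q^{2}}{2}, \tag{3.6}
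\end{equation}
which reduce to the fixed-point relation for $\gamma=1$. Equations (3.3) and
(3.4) give $\mu(Ps)_{x}=\gamma PY=\gamma(Pw)_{x}$. Since $\gamma/\mu=q/p$, this
means that
\begin{equation}
Pz={\rm constant},\qquad z\equiv s-\frac{q}{p}\,w. \tag{3.7}
\end{equation}
If $k=0$, both $Ps$ and $Pw$ are constant. Then $P=Pw+P(1-w)$ grows at least
linearly, and $s$, $w$ and $v^{2}$ are $O(1/r)$.

Let $k>0$, and suppose that the solution exists for all large $r$. Now $Ps$
decreases. If it ever vanishes or is negative, $u$ is bounded above. Otherwise
$Ps$ is bounded, and so is $Pw$ by (3.7). As before, $P$ grows at least linearly
and $s=O(1/r)$, so that $u$ is again bounded above. In both cases
$U\geq U_{0}>0$, and (2.9) gives $(rA)'\leq1-U_{0}r^{2}$. This contradicts
$A>0$.

Let $k<0$, so that $Y$ and $D$ are positive, and start from arbitrary data at
some $x_{0}$. By (3.4), $w$ decreases whenever $w\geq1$, and is therefore
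bounded above. By (3.1), $\sigma+B+Y=1+2w$. Thus $w,s,B,Y$ and $(\log B)_{x}$
are all bounded, and the solution exists for every $x\geq x_{0}$. Moreover
$P_{x}\geq PB=rE$, whence $P\geq cr$ and $z=O(1/r)$. We now use a monotone
quantity modelled on that of B\"ohm for Einstein metrics \cite{Bohm99}. From
$(\log(Y/B))_{x}=2-\gamma s$ and $2w=\mu q(s-z)$, we obtain
\begin{equation}
\big[(1-p)\log B+p\log Y\big]_{x}=\mu s^{2}-2w+p(2-\gamma s)
=\mu(s-q)^{2}+\mu qz. \tag{3.8}
\end{equation}

If $p\leq1$, the square bracket is bounded above and $z$ is integrable in $x$,
so that $\int^{\infty}(s-q)^{2}dx<\infty$. A function with bounded derivative
and convergent integral tends to zero. Hence $s\to q$ and $w\to p$. For the same
reason $w_{x}\to0$, and (3.4) gives $B\to1-p^{2}$.

If $p>1$, we use that $w<1$ at large $r$. Then
$2-\gamma s\geq2-2/p-\gamma z$, so that $B/Y$, and hence $B/D$, decays at least
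as a power of $r$. Since $D$ is bounded, $P$ grows at most as a power of $r$,
and thus $B/D=O(P^{-\epsilon})$ for some $\epsilon\in(0,1)$. Equations (3.2)
and (3.4) give $d[P(1-w)]=(B/D)\,dP$, from which
$1-w=O(P^{-\epsilon})=O(r^{-\epsilon})$. In particular, $s-q/p$ is integrable
in $x$. We have proved the following.

\medskip\noindent
{\bf (A)} {\it Let $\Lambda_{c}=kG^{-\gamma}$. If $k>0$, no static solution
extends to $r=\infty$. If $k<0$, every static solution does, and
\begin{equation}
\frac{d\log G}{d\log r}\to{\rm min}\left(\frac{2}{\gamma},
\frac{\gamma}{\mu}\right),\qquad
v^{2}\to\left(1+\frac{\mu}{\gamma}\right)
{\rm min}\left(\frac{2}{\gamma},\frac{\gamma}{\mu}\right). \tag{3.9}
\end{equation}
At the fixed point the growth exponent is ${\rm min}(2,1/\mu)$, and $G/r$ has a
finite positive limit if and only if $k<0$ and $\mu=1$.}
\medskip

The linear law of Ref.~\cite{Espo07}, obtained for $k>0$ and small $\mu$, is
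therefore not a property of the action (2.1) in that range of parameters. The
ansatz $A=1-2GM/r$ with $M>0$ fails also for $k<0$, since then $A>1$ at large
$r$. Furthermore, for $\gamma=1$ the limit of $v^{2}$ exceeds $1$, so that there
are no distant circular orbits.

For $k<0$ and $p<1$, the limiting behaviour is that of the exact solution
\begin{equation}
G\propto r^{q},\qquad W=r^{p},\qquad B=1-p^{2},\qquad
r^{2}\Lambda_{c}=-\frac{p}{1-p},\qquad v^{2}=p+q, \tag{3.10}
\end{equation}
whose Einstein--scalar counterpart is known \cite{Pole94,Mato00}. The limiting
form for $p>1$ is likewise one of the critical points of Ref.~\cite{Pole94}.
What (A) adds to that analysis is the convergence of all solutions.

If $p+q<1$, (3.10) has an exactly flat rotation curve. Its equatorial optical
metric $(B\,dr^{2}+r^{2}d\phi^{2})/N^{2}$ is a cone of total angle
$2\pi(1-v^{2})/\sqrt{B}$, so that light is deflected by the angle
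\begin{equation}
\pi\left(\frac{\sqrt{1-p^{2}}}{1-v^{2}}-1\right)=\pi v^{2}+O(v^{4}). \tag{3.11}
\end{equation}
This is half the value for an isothermal dark halo with the same $v$.

We now let $\Lambda_{c}(G)$ be arbitrary. We assume only that $G$ is
nondecreasing at large $r$, and that $v^{2}\to\nu$ with $0<\nu<1$. Then
$w\leq v^{2}$. Also $w\geq-1/2$, since otherwise the inequality
$w_{x}\leq(1-w)(1+2w)$ would drive $w$ to $-\infty$ at finite $x$. Hence
$w,s,D$ and $(\log B)_{x}$ are bounded. By (3.4) the integrals of $B$ over unit
intervals are bounded, and therefore so is $B$. By the Arzel\`a--Ascoli theorem,
for any $x_{n}\to\infty$ a subsequence of the translates $(w,B)(x+x_{n})$
converges to a solution, defined for all $x$ and with $w\leq\nu$, $B\geq0$, of
\begin{equation}
w_{x}=(1-w)D_{\nu}(w)-B,\qquad B_{x}=g_{\nu}(w)B, \tag{3.12}
\end{equation}
where
$$
D_{\nu}(w)\equiv1+2w-\frac{\mu}{2}(\nu-w)^{2},\qquad
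g_{\nu}(w)\equiv\mu(\nu-w)^{2}-2w.
$$
For $w\leq\nu$, the function $g_{\nu}$ is strictly decreasing and has one zero,
which lies in $(0,\nu)$ and which we call $p$. The function $D_{\nu}$ is
strictly increasing, with $D_{\nu}(p)=1+p$. We make three choices of $x_{n}$.

First, let $w(x_{n})\to\overline{w}\equiv\limsup w$. The limit solution has a
maximum of $w$ at $x=0$, where $w_{x}=0$ and
$w_{xx}=-g_{\nu}(\overline{w})B\leq0$. If $B(0)>0$, this gives
$\overline{w}\leq p$. If $B(0)=0$, then $D_{\nu}(\overline{w})=0$, and again
$\overline{w}\leq p$.

Second, suppose that $\liminf B=0$. By taking points at which $B$ attains its
running minimum, we can arrange that $B(x_{n})\to0$ and $B_{x}(x_{n})\leq0$. The
limit solution has $B=0$ and $g_{\nu}(w(0))\leq0$, and hence
$w(0)=p=\overline{w}$. But then $w_{x}(0)=1-p^{2}>0$, which is impossible at a
maximum. Thus $\liminf B>0$.

Third, let $w(x_{n})\to\liminf w$. At $x=0$ we now have $B>0$ and
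$w_{xx}=-g_{\nu}B\geq0$, so that $\liminf w\geq p$.

It follows that $w\to p$, that $s\to q\equiv\nu-p>0$ with $p=\mu q^{2}/2$, and,
by (3.12), that $B\to1-p^{2}$. Therefore $r^{2}U=1-AD\to-p/(1-p)$, so that
$\log|U|\sim-2x$ while $u\sim qx$. We have thus obtained

\medskip\noindent
{\bf (B)} {\it Suppose that a static solution has $G$ nondecreasing at large $r$
and $v\to v_{\infty}\in(0,1)$. Then $\Lambda_{c}<0$ at large $G$, the limit
$\gamma\equiv-\lim_{G\to\infty}\log|\Lambda_{c}|/\log G$ exists and is positive,
and
\begin{equation}
v_{\infty}^{2}=\frac{2}{\gamma}+\frac{2\mu}{\gamma^{2}}. \tag{3.13}
\end{equation}
All such solutions of a given theory have the same $v_{\infty}$, whatever
their source.}
\medskip

No universal function $\Lambda_{c}(G)$ can therefore give a Tully--Fisher law
for the asymptotic velocity through a growing $G$. For
$v_{\infty}=200\,{\rm km/s}$ one needs $\gamma>4\times10^{6}$, which is very far
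from the fixed-point value.

\section{Stability analysis for an arbitrary cosmological term}

One might try to evade (B) by letting $\Lambda_{c}(G)$ change from galaxy to
galaxy, or by asking for flatness only over the observed range of radii. To deal
with both possibilities we study radial perturbations, with $U$ and $a$
arbitrary.

Let $f\equiv\delta u$ be the perturbation of a static solution. Equation (2.11)
is solved by
\begin{equation}
\delta A=-\mu Asf, \tag{4.1}
\end{equation}
where we omit a time-independent term, which would only add a static source
below. With (4.1), the linearized Eq.~(2.9) reduces to
$\mu[(As)_{x}+(1+\sigma)As]=r^{2}U_{u}$, which holds by (2.9) and (3.3).
Equation (2.10) gives $\delta W$ by a quadrature, and (2.12) becomes
\begin{gather}
\frac{r^{2}}{N^{2}}\ddot f=-{\cal L}f,\qquad
{\cal L}\equiv-A(\partial_{x}^{2}+D\partial_{x})+Q, \tag{4.2}\\
Q\equiv\mu Ass_{x}+r^{2}U_{u}s+\frac{r^{2}U_{uu}}{\mu}. \tag{4.3}
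\end{gather}
For $a=1$ this is equivalent to the usual radial equation \cite{Tori99,Nuca03}.
The operator $N^{2}r^{-2}{\cal L}$ is symmetric, its norm and quadratic form
being
\begin{equation}
\|f\|^{2}=\int PB\frac{r^{2}}{N^{2}}f^{2}dx,\qquad
{\cal E}[f]=\int P(f_{x}^{2}+BQf^{2})\,dx. \tag{4.4}
\end{equation}

We call the solution {\it unstable} if
${\cal E}[f]\leq-\Omega^{2}\|f\|^{2}<0$ for some Lipschitz $f$ of compact
support. By the variational principle, every self-adjoint realization of the
operator then has spectrum in $(-\infty,-\Omega^{2}]$. Thus, whatever
self-adjoint boundary conditions are chosen, there are perturbations that grow
faster than $e^{\Omega't}$, for any $\Omega'<\Omega$. If ${\cal E}\geq0$ for all
such $f$, we call the solution {\it radially stable}. The Dirichlet (Friedrichs)
realization then has no exponentially growing modes.

The potential can be eliminated from this problem in two steps. First, the
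$x$-derivative of Eq.~(3.3) is
$$
As_{xx}+ADs_{x}-r^{2}U_{u}s^{2}-\frac{r^{2}U_{uu}}{\mu}s
=-A_{x}s_{x}+2r^{2}Us+\frac{2r^{2}U_{u}}{\mu}.
$$
By (3.3) itself, the last two terms add up to $2As_{x}+2s$. On subtracting
$\mu As^{2}s_{x}=2A\sigma s_{x}$ from both sides, and using
$A_{x}=2A(w-\sigma)$, we get
\begin{equation}
{\cal L}s=-2A(1-w)s_{x}-2s. \tag{4.5}
\end{equation}
Second, let $b\equiv W/r$. Then $b_{x}=-(1-w)b$, and (3.4) gives
$$
b_{xx}+Db_{x}=\big[(1-w)^{2}+w_{x}-(1-w)D\big]b=\big[(1-w)^{2}-B\big]b.
$$
In ${\cal L}(bs)=b{\cal L}s-2Ab_{x}s_{x}-As(b_{xx}+Db_{x})$ the terms containing
$s_{x}$ cancel. Since $bs=Wu'$, we arrive at the identity
\begin{equation}
{\cal L}(Wu')=-\big[1+A(1-w)^{2}\big]\,Wu'. \tag{4.6}
\end{equation}
The coefficient on the right is strictly negative and does not contain $U$.

For any smooth $\varphi$ and any Lipschitz $\zeta$ of compact support,
integration by parts gives
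\begin{equation}
{\cal E}[\varphi\zeta]=\int P\big(\varphi^{2}\zeta_{x}^{2}
+B\zeta^{2}\varphi\,{\cal L}\varphi\big)dx. \tag{4.7}
\end{equation}
No division by $\varphi$ is involved, so that we may take $\varphi=Wu'$ even if
$u$ is not monotonic. We then find
\begin{gather}
{\cal E}[Wu'\zeta]=\int\rho\,(\zeta_{x}^{2}-\kappa^{2}\zeta^{2})\,dx,
\tag{4.8}\\
\rho\equiv\frac{W^{3}\sqrt{A}\,s^{2}}{r}=\frac{E^{3}A^{2}s^{2}}{r},\qquad
\kappa^{2}\equiv B+(1-w)^{2}. \tag{4.9}
\end{gather}

Consider first a shell $r_{1}\leq r\leq r_{2}$ on which $u$ is not constant. Set
$\ell\equiv\log(r_{2}/r_{1})$, $\theta\equiv\pi\ell^{-1}\log(r/r_{1})$ and
$\chi\equiv r\rho$. We take $\zeta=r^{1/2}\sin\theta$ in the shell and $\zeta=0$
elsewhere. With maxima and minima taken over the shell,
\begin{align*}
{\cal E}&=\int\chi\left[\left(\frac{\sin\theta}{2}
+\frac{\pi}{\ell}\cos\theta\right)^{2}-\kappa^{2}\sin^{2}\theta\right]dx\\
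&\leq\frac{\ell}{2}\left[\left(\frac14+\frac{\pi^{2}}{\ell^{2}}\right)\max\chi
-\min(\kappa^{2}\chi)\right],
\end{align*}
while $\|f\|^{2}\leq(\ell/2)\max\chi\,\max(Br^{2}/N^{2})$. This proves

\medskip\noindent
{\bf (C)} {\it For any $U$ and $a$, a static solution is unstable if it contains
a shell on which
\begin{equation}
\Delta\equiv\frac{\min(\kappa^{2}\chi)}{\max\chi}-\frac14
-\frac{\pi^{2}}{\ell^{2}}>0,\qquad\chi=W^{3}\sqrt{A}\,s^{2}. \tag{4.10}
\end{equation}
One can take $\Omega^{2}=\Delta/\max(Br^{2}/N^{2})$.}
\medskip

In a galaxy $N,W,A$ can be taken close to $1$ and $w$ close to $0$, so that
\begin{equation}
\Omega^{2}r_{2}^{2}\simeq2\left(\frac{\min|s|}{\max|s|}\right)^{2}-\frac14
-\frac{\pi^{2}}{\ell^{2}}. \tag{4.11}
\end{equation}
By (3.5), $s$ is the term that the running of $G$ adds to $v^{2}$. If it is
constant, the solution is unstable as soon as
$r_{2}/r_{1}>e^{2\pi/\sqrt7}\simeq10.8$. Weak lensing indicates that rotation
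curves stay flat over hundreds of kiloparsecs \cite{Mist24}. If
$\min|s|\geq0.9\max|s|$ between $10$ and $300$ kpc, Eq.~(4.11) gives
$\Omega r_{2}>0.7$, i.e.\ an $e$-folding time below $1.4\times10^{6}$ years.
This is less than a hundredth of the orbital period at $10$ kpc.

Next, consider the solutions in (B). On a shell of fixed $\ell$, as
$r_{1}\to\infty$, we have uniformly
$\rho(r)/\rho(r_{1})\to(r/r_{1})^{3p-1}$ and $\kappa^{2}\to2(1-p)$. With
$\zeta=(r/r_{1})^{(1-3p)/2}\sin\theta$, Eq.~(4.8) gives
\begin{equation}
\frac{2{\cal E}}{\ell\rho(r_{1})}\to\frac{(1-3p)^{2}}{4}
+\frac{\pi^{2}}{\ell^{2}}-2(1-p)
=\frac{\pi^{2}}{\ell^{2}}-\frac{(1+p)(7-9p)}{4}. \tag{4.12}
\end{equation}
If $p<7/9$ this is negative for large $\ell$, and there are infinitely many
disjoint shells with ${\cal E}<0$. Recall that $p<v_{\infty}^{2}$. Conversely,
for the exact solution (3.10), every $f$ can be written as
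$Wu'r^{(1-3p)/2}\eta$, and ${\cal E}$ is a positive multiple of
$$
\int\left[\eta_{x}^{2}+\frac{(1+p)(9p-7)}{4}\eta^{2}\right]dx.
$$
This is nonnegative for $p\geq7/9$. Every $v^{2}\in(7/9,1)$ is obtained with
$p=7/9$ by choosing $q=v^{2}-p$ and $\mu=2p/q^{2}$. Hence

\medskip\noindent
{\bf (D)} {\it For any $\Lambda_{c}(G)$, a static solution with $G$
nondecreasing at large $r$ and $0<v_{\infty}^{2}\leq7/9$ has infinitely many
independent unstable directions. The constant $7/9$ cannot be increased.}
\medskip

We now turn to black holes and solitons. We take a static region whose inner end
is a regular centre or a regular horizon, and whose outer end is a regular
cosmological horizon or a flat infinity. A regular horizon is a radius
$r_{h}>0$ near which $A=O(|r-r_{h}|)$ and $u'$ is bounded. At a flat infinity we
require only that $W$ and $A$ have finite positive limits.

Let $\zeta$ equal $1$, except near the two ends, where it falls to zero linearly
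in $x$. If $u$ is not constant, $\int\rho\kappa^{2}\zeta^{2}dx$ stays above a
fixed positive number as the two transition intervals approach the ends. On the
other hand, the contribution of each end to $\int\rho\zeta_{x}^{2}dx$ tends to
zero, for the following reasons.

At a centre $s=O(r^{2})$, so that $\rho=O(r^{3})$, and we use a transition
interval of unit length in $x$. At a horizon $E$ is bounded by (3.2), so that
$\rho=O(|x-x_{h}|^{2})$. The interval $\epsilon\leq|x-x_{h}|\leq2\epsilon$ then
contributes $O(\epsilon)$. At a flat infinity $E$ is bounded, and
$E_{x}=\sigma E$ implies $\int^{\infty}s^{2}dx<\infty$. Thus $\rho$ is
integrable, and we use again an interval of unit length. It follows that
${\cal E}<0$ for a suitable $\zeta$, and we obtain

\medskip\noindent
{\bf (E)} {\it For any $U$ and $a$, a static, spherically symmetric solution
that extends from a regular centre or horizon to a flat infinity or a regular
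cosmological horizon is unstable, unless $u$ is constant. In the latter case
$U_{u}=0$, and the metric belongs to the Schwarzschild--de Sitter family.}
\medskip

For $a=1$, (E) says that {\it in general relativity such black holes and
solitons cannot carry stable hair made of one minimally coupled real scalar
field, whatever its potential}. It accounts at once for the instabilities found
with minimal coupling in Refs.~\cite{Tori99,Nuca03,Anab13}. The proof also
covers an anti-de Sitter end, where $W^{2}$ and $A$ are $O(r^{2})$, provided
that $s=o(r^{-3/2})$, since then $\rho\to0$.

Finally, we go back to the power laws (3.6) with $k<0$. For each value of
$G(0)$, the usual iteration of the integrated equations
$$
P=\int_{0}^{r}E(1-r^{2}U)\,dr,\qquad\mu Ps=\int_{0}^{r}Er^{2}U_{u}\,dr
$$
gives a solution near a regular centre, and by (A) it extends to all $r$. Since
$P(0)=0$, Eqs.~(3.7) and (3.4) give $z=0$ and $w<1$ everywhere. If $p\geq1$, we
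therefore have $q-s=q(1-w/p)>0$. Now use in (4.3) the relations $\mu qs=2w$,
$qU_{u}=-2U$ and $qU_{uu}=-2U_{u}$, together with (3.3). We find
$$
qQ=2Aws_{x}-2r^{2}Us-2As_{x}-2(1-r^{2}U)s=-2A(1-w)s_{x}-2s.
$$
Comparison with (4.5) shows that ${\cal L}(q-s)=0$. Every $f$ can be written as
$(q-s)\zeta$, and (4.7) gives ${\cal E}[f]\geq0$. If instead $p<7/9$, the limits
found in section 3 make (4.12) applicable to every solution. At the fixed point
$p=2\mu$, so that

\medskip\noindent
{\bf (F)} {\it Let $G\Lambda_{c}=k<0$. If $\mu<7/18$, all static solutions are
unstable. If $\mu\geq1/2$, those with a regular centre are radially stable. In
particular, for $\mu=1$ there is a regular, radially stable solution in which
$G$ grows linearly at large $r$.}

\section{Concluding remarks}

In the first part of the paper we have replaced the approximate linear law of
Ref.~\cite{Espo07} by the exact growth law (3.9). As for the questions raised
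there, the fixed-point relation and the choice $\Lambda_{c}=0$ are both
incompatible with asymptotically flat rotation curves, and for $k\neq0$ the
Schwarzschild form of the radial metric function does not hold at large $r$. The
lensing of the exact halo is given by (3.11), and statement (E) applies down to
the horizon.

In the second part we have shown, by means of the identity (4.6), that
{\it for every function $\Lambda_{c}(G)$, a static variation of $G$ is unstable
if it supports an extended flat rotation curve at galactic velocities, or if it
dresses an asymptotically flat black hole}. The criterion (C) involves only the
fields in a finite shell, so that it is not evaded by a potential which depends
on the system. It does assume that $G$ obeys a field equation, and says nothing
about models where $G$ is prescribed externally, as in Ref.~\cite{Weye04}. The
following problems remain open.

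\vskip 0.3cm\noindent
(i) The effect of matter inside the unstable shell, and of departures from
spherical symmetry such as a disc.

\vskip 0.3cm\noindent
(ii) The nonlinear outcome of the instabilities, which are established here at
linear order.

\vskip 0.3cm\noindent
(iii) The stability of the regular fixed-point solutions for $7/18\leq\mu<1/2$,
and under nonradial perturbations for $\mu\geq1/2$.

\vskip 0.3cm\noindent
(iv) The counterpart of the condition (2.7), and the number of degrees of freedom
of (2.1), in the absence of symmetry.

\end{document}
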